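\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{\it Remark}
\newtheorem{example}[thm]{\it Example}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}

\begin{document}

\title{On birational entwining pentagon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the birational solutions of the entwining (non-constant) pentagon equation on $\cp$. The five maps are assumed neither equal nor quadrirational. Up to M\"obius changes of the variables, the non-degenerate solutions are six solutions attached to the affine group, a two-parameter linear family, and forty monomial solutions attached to the integer frieze of the pentagon. The degenerate solutions form four explicit families. The classification of quadrirational pentagon maps by Evripidou, Kassotakis and Tongas is the case of five equal maps. In arbitrary dimension, the solutions whose partial maps are all birational correspond bijectively to algebraic groups with five pairwise transversal homogeneous spaces.
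\end{abstract}

\maketitle

\section{Introduction}

The {\em pentagon equation}
\begin{equation}\label{pe}
R_{12}R_{13}R_{23}=R_{23}R_{12}
\end{equation}
expresses the coherence of an associativity law. For this reason it is met in recoupling theory, quantum groups, three-dimensional topology and incidence geometry; see \cite{DM,DS}. A map $R:(x,y)\mapsto(u,v)$ that satisfies it is a {\em pentagon map} \cite{KS}. In many applications the five factors carry labels and are different maps. One then has the {\em entwining}, or {\em non-constant}, pentagon equation
\begin{equation}\label{epe}
R^{(1)}_{12}\circ R^{(3)}_{13}\circ R^{(5)}_{23}=R^{(4)}_{23}\circ R^{(2)}_{12}.
\end{equation}

Several classification results are available for (\ref{pe}). Baaj and Skandalis \cite{BS} derived sufficiently regular measurable solutions from matched pairs of locally compact groups, and Kashaev and Reshetikhin \cite{KR} related birational solutions to factorizable groups. Solutions on groups were described in \cite{CMM}, finite bijective solutions in \cite{COV}, and (co)commutative bijective solutions in \cite{CJ}. The result closest to ours is due to Evripidou, Kassotakis and Tongas \cite[Theorem 2.5]{EKT}. They considered pentagon maps on $\cp$ that are {\em quadrirational}, meaning that $R$, $u(\cdot,y)$ and $v(x,\cdot)$ are birational. Apart from the identity, each such map is M\"obius conjugate to one of
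\begin{equation}\label{Slist}
\begin{gathered}
S_I=\Big(\frac{x}{x+y-xy},\,x+y-xy\Big),\qquad S_{II}^\delta=(x,\,x+y-\delta xy),\quad\delta=0,1,\\
S_{III}=(x/y,\,y),\qquad S_{IV}=(x-y,\,y).
\end{gathered}
\end{equation}

For (\ref{epe}) we know of constructions but of no classification. Linear solutions were given by Korepanov and Sadykov \cite{KoS}, who trace an equivalent scalar relation to Kashaev. Other solutions come from matrix refactorization \cite{K23}, from the companion maps of a pentagon map \cite[Theorem 3.1]{EKT}, and from multicomponent extensions \cite{K26}. The argument of \cite{EKT} starts from the associativity of $v$ and from a degree bound for quadrirational maps. Neither is available for five unrelated birational maps.

In Section \ref{sec2} we find all birational solutions of (\ref{epe}) on $\cp$ (Theorems \ref{main} and \ref{deg}), and we recover (\ref{Slist}) as a corollary. The main tool is a Lie algebra that is determined by a single relation (\ref{epe}). In Section \ref{sec3} we integrate this Lie algebra and obtain a classification in arbitrary dimension, assuming that all partial maps are birational. The idea of extracting a group from a closure condition is classical in web geometry \cite{BB} and underlies Hrushovski's group configuration theorem \cite{Pi}. The only non-elementary result that we use is Weil's theorem on birational group laws, in Section \ref{sec3}.

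\section{Birational entwining pentagon maps}\label{sec2}

Number the vertices of a convex pentagon $1,\dots,5$ in cyclic order. To each of the ten triangles $T=ijk$ attach an irreducible complex variety $X_T$ and a variable $x_T\in X_T$. If $i<j<k<l$ are the vertices other than $q$, we write
\begin{equation}\label{flip}
R^{(q)}:(x_{ikl},x_{ijk})\mapsto(x_{jkl},x_{ijl}).
\end{equation}
Thus $R^{(q)}$ flips the diagonal of the quadrilateral that omits $q$. Listing only the indices, the two sides of (\ref{epe}) act as
\begin{gather*}
(145,134,123)\to(145,234,124)\to(245,234,125)\to(345,235,125),\\
(145,134,123)\to(345,135,123)\to(345,235,125).
\end{gather*}

\begin{definition}
A {\em solution} consists of five birational maps (\ref{flip}) that satisfy (\ref{epe}). It is a solution {\em on $\cp$} if all $X_T=\cp$. Two solutions are {\em equivalent} if they differ by birational changes $x_T\mapsto\phi_T(x_T)$ of the ten variables.
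\end{definition}

\begin{definition}
A solution is {\em non-degenerate} if, for each of its five maps, the partial maps $u(\cdot,y)$, $u(x,\cdot)$, $v(\cdot,y)$, $v(x,\cdot)$ are dominant for general $x,y$. It is {\em strongly non-degenerate} if they are birational.
\end{definition}

Non-degeneracy says that any two variables of a quadrilateral are independent. Strong non-degeneracy says that any two are birational coordinates. On $\cp$, a solution is non-degenerate when every component of every map depends on both arguments.

The ten variables of a solution are rational maps on $W=X_{145}\times X_{134}\times X_{123}$. The three variables of each triangulation are birational coordinates on $W$. This description is invariant under the dihedral group of the pentagon, which therefore acts on solutions by relabelling the vertices.

Let $K=\C(W)$. Let $k_T$ and $K_q$ be the subfields generated by $x_T$ and by the variables of $R^{(q)}$. They are algebraically closed in $K$, since they come from factors of a product decomposition of $W$. Let $F_q$ be the distribution on which the differentials of $K_q$ vanish. Then $K_q$ consists of all functions annihilated by $F_q$.

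If $ab$ is a diagonal, the triangle $T$ that omits $a,b$ is the middle triangle of a triangulation, and $F_a,F_b$ are the coordinate directions of the other two triangles. Hence
\begin{equation}\label{diag}
\ker dx_T=F_a\oplus F_b,\qquad K_aK_b=K\qquad(ab\text{ a diagonal}).
\end{equation}

\subsection{Configurations and the Lie algebra of a solution}

Call two homogeneous spaces of a connected algebraic group $G$ {\em transversal} if $G$ has a dense free orbit on their product.

\begin{prop}\label{conf}
Let $Y_1,\dots,Y_5$ be pairwise transversal homogeneous spaces of $G$, and let $X_{ijk}$ be the rational quotient of $Y_i\times Y_j\times Y_k$ by $G$. Then the classes $x_{ijk}$ of the sub-triples of a quintuple are related by a strongly non-degenerate solution.
\end{prop}

\begin{proof}
Fix a point of the dense orbit in $Y_i\times Y_j$. This identifies $X_{ijk}$ birationally with $Y_k$, and the quotient of $Y_i\times Y_j\times Y_k\times Y_l$ with $Y_k\times Y_l$. So any two variables of a quadrilateral are birational coordinates on its quotient, and (\ref{flip}) is a change of such coordinates. Taking $ij=13$, we see that $x_{123}$ together with two variables of $1345$ are birational coordinates on the quotient of $Y_1\times\dots\times Y_5$. Both sides of (\ref{epe}) are the same change of coordinates on this quotient.
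\end{proof}

We call these {\em configuration solutions}. The next lemma finds the Lie algebra of $G$ without knowing $G$. Put $\xi_i=x_{13i}$ for $i\in\{2,4,5\}$. A rational vector field $V$ on $W$ is {\em split} if each $d\xi_i(V)$ is a rational vector field $V_i$ on $X_{13i}$. We call $V_2,V_4,V_5$ its components.

\begin{lemma}\label{lie}
For a non-degenerate solution the following hold.
\begin{enumerate}
\item All $X_T$ have the same dimension $r$. For distinct $a,b,c$ we have $TW=F_a\oplus F_b\oplus F_c$, and $\ker dx_T=F_a\oplus F_b$ if $T$ omits $a,b$.
\item The split fields that annihilate $x_{245}$ form a Lie algebra $\g=\h_1\oplus\h_3$ of dimension $2r$. A basis of $\h_1$ is a frame of $F_3$, and a basis of $\h_3$ is a frame of $F_1$.
\item For $i\ne j$, evaluation at a general point maps $\g$ isomorphically onto the tangent space of $X_{13i}\times X_{13j}$.
\end{enumerate}
\end{lemma}

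\begin{proof}
In a quadrilateral, the sum of any two of the four dimensions is at most half of their total. So the four are equal. Let $ab$ be a diagonal and $c$ another vertex. By non-degeneracy, the kernels of the differentials of two variables of $R^{(a)}$ meet in $F_a$. With (\ref{diag}) this gives $F_c\cap(F_a\oplus F_b)\subset F_a$. The same holds with $F_b$ on the right, so the intersection is zero. Every triple of vertices contains a diagonal, and (1) follows.

By (1), $(\xi_2,\xi_4,\xi_5)$ are local coordinates at a general point, with coordinate directions $F_2,F_4,F_5$. Each $d\xi_i$ is an isomorphism on $F_1$. Put $L_{ij}=d\xi_i\circ(d\xi_j|_{F_1})^{-1}$. The variable $x_{3ij}$ is annihilated by $F_1$ and is locally a function of $\xi_i,\xi_j$. Therefore
\[
L_{ij}=-(\partial_{\xi_i}x_{3ij})^{-1}\,\partial_{\xi_j}x_{3ij}
\]
depends only on $\xi_i,\xi_j$. For $ij=24$ and $25$ this dependence is rational, because these pairs are the arguments of $R^{(5)}$ and $R^{(4)}$.

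Fix a general $o\in X_{123}$ and put $\alpha_i=L_{i2}(\xi_i,o)$ for $i=4,5$. As $L_{45}=L_{42}L_{25}$ does not depend on $\xi_2$, it equals $\alpha_4\alpha_5^{-1}$. Hence $L_{24}\alpha_4=L_{25}\alpha_5$, and this common value $\alpha_2$ depends on $\xi_2$ alone. The split fields with components $\alpha_i w$, for $w\in T_oX_{123}$, span $F_1$. They form $\h_3$. The same argument for $F_3$ gives $\h_1$.

Clearly $\g$ is closed under brackets. Any $V\in\g$ is a combination, with function coefficients, of a basis of $\h_1\oplus\h_3$. For $k\in\{2,4,5\}$ we have $(F_1\oplus F_3)\cap F_k=0$. So the coefficients are determined by the two components other than $V_k$, and they do not depend on $\xi_k$. They are therefore constant. This proves (2) and (3).
\end{proof}

\begin{remark}\label{canon}
The algebra $\g$, its components and its subspaces $\h_1,\h_3$ are invariant under equivalence. For a configuration solution, fix the points in $Y_1$ and $Y_3$, so that $W=Y_2\times Y_4\times Y_5$. The infinitesimal action of $G$ is split and annihilates $x_{245}$. Hence $\g$ is the Lie algebra of $G$, and $\h_1,\h_3$ are the Lie algebras of the stabilizers of the two fixed points.
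\end{remark}

\subsection{Non-degenerate solutions on $\cp$}

Let $G$ be the group of maps $z\mapsto az+b$. If all $Y_i=\C$, we take
\begin{equation}\label{ratio}
x_{ijk}=\frac{z_k-z_j}{z_k-z_i},\qquad i<j<k,
\end{equation}
and all five maps equal $S_I$. We may also replace one space $Y_s$ by $\C^*$, on which $G$ acts through multiplication by $a$. Normalizing the point of $Y_s$ to $1$, we keep (\ref{ratio}) for the triangles that omit $s$ and put
\begin{equation}\label{diff}
x_{ijs}=z_j-z_i,\qquad i<j .
\end{equation}
According as $s$ is $i$, $j$, $k$ or $l$ in (\ref{flip}), the resulting map is
\[
J_1=\Big(\frac{x}{x+y},x+y\Big),\quad J_2=\Big(\frac{xy}{1-x},\frac{y}{1-x}\Big),\quad
J_3=\Big(x-y,1-\frac yx\Big),\quad J_4=(xy,x-xy).
\]

The remaining solutions are best written cyclically. With indices in $\Z/5$, let
\[
(p_0,\dots,p_4)=(x_{145},x_{123},x_{345},x_{125},x_{234}),\quad
(m_0,\dots,m_4)=(x_{134},x_{135},x_{235},x_{245},x_{124}).
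\]
A solution is the same as five maps $\Phi_n:(p_n,m_n)\mapsto(p_{n+2},m_{n+1})$ for which this recursion has period five. With $\tau(x,y)=(y,x)$, the dictionary is
\begin{equation}\label{dict}
R^{(1)}=\Phi_2^{-1}\tau,\quad R^{(2)}=\Phi_0,\quad R^{(3)}=\tau\Phi_3^{-1},\quad
R^{(4)}=\tau\Phi_1\tau,\quad R^{(5)}=\Phi_4^{-1}\tau .
\end{equation}

\begin{lemma}\label{lin}
Five matrices $\Phi_n$ with non-zero entries and determinant $-1$ give a linear solution if and only if
\begin{equation}\label{mat}
\Phi_n=\begin{pmatrix}\beta_{n+2}\gamma_{n+3}&\beta_n\\ \gamma_n&-\beta_{n+3}\gamma_{n+2}\end{pmatrix},
\qquad \gamma_n=-\frac{f_n}{\beta_n},
\end{equation}
where the non-zero numbers $f_n$ satisfy
\begin{equation}\label{gauss}
1+f_n=f_{n+2}f_{n+3},\qquad n\in\Z/5 .
\end{equation}
The solutions of (\ref{gauss}) in non-zero integers are the five cyclic shifts of $(3,1,2,2,1)$.
\end{lemma}

Equations (\ref{gauss}) are Gauss's relations for the pentagramma mirificum, which define Coxeter's friezes of width two; see \cite{MG}. The last assertion is known \cite{Fo}, and we include its short proof.

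\begin{proof}
Write $\Phi_n=\left(\begin{smallmatrix}\alpha_n&\beta_n\\ \gamma_n&\delta_n\end{smallmatrix}\right)$. Running the recursion two steps forwards and two steps backwards gives
\begin{align*}
p_{n+3}&=\beta_{n+1}\gamma_n\,p_n+\beta_{n+1}\delta_n\,m_n+\alpha_{n+1}\,p_{n+1},\\
p_{n-2}&=-\delta_{n-2}\,p_n-\beta_{n-2}\alpha_{n-1}\,m_n+\beta_{n-2}\gamma_{n-1}\,p_{n+1}.
\end{align*}
Since $\beta_n\neq0$, periodicity of $p_n$ implies that of $m_n$. Equating the first and third coefficients gives the diagonal entries in (\ref{mat}). The middle coefficients then agree, and $\det\Phi_n=-1$ becomes (\ref{gauss}).

In a solution in non-zero integers no $f_n$ is $-1$, and not all are $1$. After a shift, $|f_0|\ge2$ is maximal. From $f_0f_1=1+f_3$ and $f_4f_0=1+f_2$ we get $|f_1|,|f_4|<2$, so $f_1=f_4=1$. Then $f_2=f_3=2$ and $f_0=3$.
\end{proof}

For a map $R=(u,v)$ we shall use the function
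\[
\kappa(R)=\frac{u_yv_x}{u_yv_x-u_xv_y}.
\]
It is unchanged by separate changes of the four variables, and $\kappa(\Phi_n)=-f_n$. We can now state the first half of the classification.

\begin{theorem}\label{main}
A non-degenerate solution of (\ref{epe}) on $\cp$ is equivalent to exactly one of the following, and each of these is a non-degenerate solution.
\begin{itemize}
\item[$(E_I)$] $R^{(q)}=S_I$ for all $q$.
\item[$(E_{II}^s)$] For $s\in\{1,\dots,5\}$: $R^{(s)}=S_I$, $\;R^{(q)}=J_{s-1}$ for $q<s$, and $R^{(q)}=J_s$ for $q>s$.
\item[$(E_{III})$] The linear maps given by (\ref{dict}) and (\ref{mat}), where $\beta_n=1$ and $f\in(\C^*)^5$ satisfies (\ref{gauss}).
\item[$(E_{IV})$] The monomial maps whose exponent matrices are given by (\ref{dict}) and (\ref{mat}), where $f$ is a cyclic shift of $(3,1,2,2,1)$ and each $\beta_n$ is a positive divisor of $f_n$. There are forty such solutions.
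\end{itemize}
\end{theorem}

\begin{proof}
These are solutions by Proposition \ref{conf} and Lemma \ref{lin}. For the converse we use the two-dimensional algebra $\g$. Note that a closed rational form $h\,dx_T$ on $W$ has $h\in k_T$.

\smallskip
{\em Step 1: $\g$ is abelian.} Commuting vector fields on a curve have constant ratio. So the three components of a generator of $\h_1$ form a commuting frame on $W$ in which every $F_q$ has constant coefficients. By Lemma \ref{lie}(1), $dx_T$ is proportional to a constant combination $\omega_T$ of the dual closed forms. Thus $\omega_T$ is a rational form in $x_T$ alone. In a quadrilateral, each of the four forms is a combination of any two others with non-zero constant coefficients.

We claim that $\omega_T$ has no zeros. Let $(x,y)\mapsto(u,v)$ be one of the maps or its inverse, with $x=x_T$, and suppose that $\omega_x$ vanishes at $x_0$. At a general point of the line $\ell=\{x=x_0\}$, the forms $\omega_u,\omega_v$ are regular, and they restrict to non-zero multiples of $\omega_y$. If $u$ were constant on $\ell$, then $\omega_u$ would have a pole along $\ell$ or would restrict to zero. So $u$, and likewise $v$, is non-constant on $\ell$. The birational map is then a local isomorphism at a general point of $\ell$, and the image of $\ell$ is neither horizontal nor vertical. Hence $\omega_u\wedge\omega_v$ does not vanish along $\ell$. But it is a constant multiple of $\omega_x\wedge\omega_y$, a contradiction.

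In a suitable coordinate, $\omega_T$ is therefore $dx_T$ or $c\,dx_T/x_T$. A form $a\,dx+b\,dy/y$ with $ab\ne0$ has both a residue and a double pole, so it is of neither type. Combinations of forms of one type cannot be of the other type, for the same reason. So all ten forms have the same type. In the first case the variables are affine functions of $x_{145},x_{134},x_{123}$. In the second case they are constant multiples of Laurent monomials, the exponents being residues. Evaluating at $(0,0,0)$, respectively $(1,1,1)$, we remove the constants by an equivalence.

The $\Phi_n$ are now given by matrices in $GL_2(\Lambda)$ with non-zero entries, where $\Lambda=\C$ or $\Z$. Regard the variables as vectors in $\Lambda^3$. Multiplying such a vector by a unit is an equivalence. Rescale $m_n$ so that $\det(p_n,m_n,p_{n+1})=1$. Then $\det\Phi_n=-1$ and Lemma \ref{lin} applies. The further rescaling $p_n\mapsto t_np_n$, $m_n\mapsto m_n/(t_nt_{n+1})$ multiplies $\beta_n$ by $t_nt_{n+1}t_{n+2}$. The circulant matrix with first row $(1,1,1,0,0)$ has determinant $3$, so these factors can be prescribed freely in $\C^*$ and in $\{\pm1\}$. We obtain $(E_{III})$ or $(E_{IV})$.

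\smallskip
{\em Step 2: $\g$ is not abelian.} Choose a basis with $[A,B]=A$. By Lemma \ref{lie}(3), at most one component $A_i$ vanishes. If $A_i\ne0$, the rational function $z_i=B_i/A_i$ of $\xi_i$ satisfies $Az_i=1$ and $Bz_i=z_i$. For $a=1,3$, the line $\h_a$ is spanned either by $A$ or by $B-z_aA$ with a constant $z_a$. If both constants are defined, then $z_1\neq z_3$. If $\h_a=\C A$, no component of $A$ vanishes. So $z_i$ is defined for all five vertices, or for all except one vertex $s$.

If $s\in\{1,3\}$, put $w=1$. If $s\in\{2,4,5\}$, let $w\neq0$ be a local function of $\xi_s$ with $Bw=w$; the form $d\log w$ is rational. Define $\bar x_T$ by (\ref{ratio}) if $T$ omits $s$ or if there is no exceptional vertex, and put $\bar x_{ijs}=(z_j-z_i)/w$.

If $1\notin T$, then $\bar x_T$ is annihilated by $\h_3$, hence by $F_1$. If $3\notin T$, it is annihilated by $\h_1$, hence by $F_3$. If $i\in\{2,4,5\}$ is not in $T$, it does not involve $\xi_i$. By Lemma \ref{lie}(1), $\bar x_T$ is locally a function of $x_T$.

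We check that $w$ is rational when $s\in\{2,4,5\}$. Put $j=4$ if $s=2$, and $j=2$ otherwise. Then $x=x_{1js}$ and $y=x_{3js}$ belong to one triangulation. The closed rational forms $d\log\bar x_{1js}$ and $d\log\bar x_{3js}$ are forms in $x$ and in $y$ respectively. Their difference is $d\log\frac{z_j-z_1}{z_j-z_3}$. Give the two coordinates of the triangulation other than $x$ general constant values. This shows that $d\log\bar x_{1js}$ is the logarithmic differential of a rational function of $x$. So $\bar x_{1js}$, and with it $w$, is rational.

We now have $\bar x_T=\pi_T(x_T)$ for non-constant rational functions $\pi_T$, and the $\bar x_T$ are related by $(E_I)$ or $(E_{II}^s)$.

\smallskip
{\em Step 3: every $\pi_T$ has degree one.} In the second case we rotate the pentagon so that $s=5$. We view the $\bar x_T$ as the functions (\ref{ratio}), (\ref{diff}) of independent variables $z_i$. Consider a flip $(T,T')\leftrightarrow(U,U')$. It is birational both for $x$ and for $\bar x$. So $\pi_T\times\pi_{T'}$ and $\pi_U\times\pi_{U'}$ induce isomorphic coverings of a dense Zariski open subset of the $z$-space. In particular
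\begin{equation}\label{degs}
\deg\pi_T\,\deg\pi_{T'}=\deg\pi_U\,\deg\pi_{U'}.
\end{equation}
Comparing the monodromies along a small loop around a general point of a hyperplane $\Sigma$ gives the following test.
\begin{itemize}
\item[$(*)$] Suppose that $\bar x_T$ takes the value $c$ simply along $\Sigma$, and that for each $V\in\{U,U'\}$ either $\bar x_V$ is non-constant on $\Sigma$ or $\deg\pi_V=1$. Then $\pi_T$ is unramified over $c$.
\end{itemize}

Each value of a ratio (\ref{ratio}), and each finite value of a difference (\ref{diff}), is taken simply along a hyperplane. Another variable $\bar x_V$ is constant on this hyperplane only if the hyperplane is $z_i=z_j$ and $V$ contains $i,j$. If $ij$ is a diagonal of the pentagon, we can use a flip that removes $ij$, and then neither $U$ nor $U'$ contains it. By $(*)$, $\pi_T$ can branch only over the values given by $z_i=z_j$ with $ij$ a side of the pentagon, and over $\infty$ if $\bar x_T$ is a difference.

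A rational function with at most one branch value has degree one. This applies to $\pi_{134}$ and $\pi_{124}$. Now apply $(*)$ to the flip $(123,134)\leftrightarrow(234,124)$ and to $z_1=z_2$. It leaves $\pi_{123}$ at most one branch value, so $\deg\pi_{123}=1$. Then $\deg\pi_{234}=1$ by (\ref{degs}). For $(E_I)$, rotations of the pentagon give the other degrees. For $(E_{II}^5)$, the functions $\pi_{135},\pi_{145},\pi_{245}$ can branch only over $\infty$, so they have degree one. Relation (\ref{degs}) for $R^{(2)},R^{(3)},R^{(4)}$ then gives the same for $\pi_{345},\pi_{125},\pi_{235}$.

\smallskip
{\em Step 4: inequivalence.} By Remark \ref{canon}, the six solutions $(E_I)$, $(E_{II}^s)$ have non-abelian $\g$ and are distinguished by the exceptional vertex of Step 2. For $(E_{III})$ and $(E_{IV})$ the algebra $\g$ consists of translation invariant fields, so it is abelian. In these two families $f_n=-\kappa(\Phi_n)$ is an invariant, and so are the degrees of the partial maps. All these degrees are $1$ in $(E_{III})$. In $(E_{IV})$ they include $\beta_n$ and $f_n/\beta_n$, so they determine $\beta$ and one of them is $3$. The number of choices is $5\cdot2^3=40$.
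\end{proof}

\begin{example}
For $f=(3,1,2,2,1)$ and $\beta_n=1$, the solution $(E_{IV})$ is
\begin{gather*}
R^{(1)}=\Big(\frac xy,\frac{x^3}{y^2}\Big),\quad R^{(2)}=\Big(\frac y{x^2},\frac{y^2}{x^3}\Big),\quad
R^{(3)}=\Big(\frac y{x^2},\frac y{x^3}\Big),\\
R^{(4)}=\Big(\frac{x^2}y,\frac xy\Big),\quad R^{(5)}=\Big(\frac xy,\frac{x^2}y\Big).
\end{gather*}
Both sides of (\ref{epe}) send $(x,y,z)$ to $\big(y/x^2,\;y^4/(x^6z),\;y^2/(x^3z)\big)$.
\end{example}

\subsection{Degenerate solutions on $\cp$}

Let $H$ be the additive group $\C$ or the multiplicative group $\C^*$. We write $\oplus$ for its law. We write $[m]x$ for $mx$ with $m\in\C$, respectively for $x^m$ with $m\in\Z$. The automorphisms of $H^2$ are the linear, respectively monomial, birational maps. Every connected one-dimensional algebraic subgroup of $PGL_2(\C)$ is conjugate to the translations of one of these two groups.

\begin{lemma}\label{fib}
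Let $\phi,\psi$ be non-constant rational functions, and suppose that the general level curve of $v=\phi(x)\oplus\psi(y)$ is irreducible and rational. Up to exchanging $x$ and $y$, M\"obius changes of $x$ and $y$, and a translation of $v$, we have
\begin{align*}
&v=h(x)+y\quad\text{or}\quad v=x^2+y^2&&(H=\C),\\
&v=x^\alpha\,(h(x)y)^\beta\quad\text{or}\quad v=\Big(\frac yx\Big)^{\alpha}\Big(\frac{1-y}{1-x}\Big)^{\beta}&&(H=\C^*),
\end{align*}
where $h$ is rational and $\alpha,\beta$ are coprime integers.
\end{lemma}

\begin{proof}
Let $m,n$ be the degrees of $\phi,\psi$. Let $k,l$ be the numbers of points that they send outside $H$. On the normalization of a general level curve $v=t$, the function $\phi(x)$ has degree $mn$. Let $\Pi$ be the number of points of this curve that it sends outside $H$. A pair of matching points, of orders $a$ for $\phi$ and $b$ for $\psi$, contributes $\gcd(a,b)$ to $\Pi$. Hence $\Pi\le\min(nk,ml)$. For general $t$, the branch values in $H$ that come from $\phi$ are distinct from those that come from $\psi$.

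Let $H=\C$. The total ramifications of $\phi,\psi$ over $H$ are $m+k-2$ and $n+l-2$. The Riemann--Hurwitz formula for genus zero gives $\Pi=(m-2)(n-2)-2+nk+ml$. Therefore
\[
(m-2)(n-2)+\max(nk,ml)\le2 .
\]
Either one degree is $1$, or $m=n=2$ and $k=l=1$. These are the two listed cases.

Let $H=\C^*$. The ramifications are now $k-2$ and $l-2$, and the formula gives
\begin{equation}\label{RH}
\Pi=2+n(k-2)+m(l-2).
\end{equation}
If $l=2$, we may take $\psi=y^n$. The level curve is then a cyclic cover of the $x$-line of genus zero. For $n>1$ it has exactly two branch points, both totally ramified. Placing them at $0,\infty$ gives $\phi=x^\alpha h(x)^n$ with $\gcd(\alpha,n)=1$. This form is automatic for $n=1$, and the case $k=2$ is symmetric.

Now let $k,l\ge3$ and $m\ge n$. From (\ref{RH}) and $\Pi\le nk$ we get $l=3$. Replacing $v$ by $1/v$ if necessary, $\psi$ has one pole and two zeros, the latter of orders $b_1,b_2$. Suppose that $\phi$ has $k_0$ zeros and $k_\infty$ poles. Then $\Pi\le m+nk_\infty$, and (\ref{RH}) forces $k_0=1$. So $\Pi\le\gcd(m,n)+nk_\infty$, that is $m-n+2\le\gcd(m,n)$. This implies $m=n$. By symmetry $k=3$, so $\phi$ has two poles, of orders $a_1,a_2$.

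With $g_{ij}=\gcd(a_i,b_j)$, equation (\ref{RH}) reads $\sum g_{ij}=n+2$, where $n=a_1+a_2=b_1+b_2$. Irreducibility gives $\gcd(a_1,a_2,b_1,b_2)=1$. So $g_{1j},g_{2j}$ are coprime divisors of $b_j$, and $g_{1j}+g_{2j}\le b_j+1$. Equality must hold for both $j$, so each $b_j$ divides some $a_i$. Likewise each $a_i$ divides some $b_j$. Comparing maxima gives $\{a_1,a_2\}=\{b_1,b_2\}$, which is the last case.
\end{proof}

\begin{theorem}\label{deg}
Up to equivalence and a symmetry of the pentagon, the degenerate solutions of (\ref{epe}) on $\cp$ are the following.
\begin{itemize}
\item[$(D_I)$] $R^{(1)}=R^{(2)}$ is any birational map, and $R^{(3)}=R^{(4)}=R^{(5)}=id$.
\item[$(D_{II})$] For any rational families $a_y,b_x$ of M\"obius maps,
\[
R^{(1)}=R^{(2)}=(a_y(x),y),\qquad R^{(3)}=id,\qquad R^{(4)}=R^{(5)}=(x,b_x(y)).
\]
\item[$(D_{III})$] For $v=\phi(x)\oplus\psi(y)$ from the list of Lemma \ref{fib} and an integer $N\neq0$,
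\begin{gather*}
R^{(1)}=R^{(2)}=(u,v),\qquad R^{(3)}=(x,\,y\oplus[N]\phi(x)),\\
R^{(4)}=(x,\,y\oplus[N]x),\qquad R^{(5)}=(x,\,y\oplus[N]\psi(x)).
\end{gather*}
Here $u$ is any M\"obius transform, with coefficients in $\C(v)$, of a function $u_0$. In the two additive cases $u_0$ is $x$ and $x+\sqrt{-1}\,y$. In the multiplicative cases $u_0$ is the expression for $v$ with exponents $\alpha',\beta'$ such that $\alpha\beta'-\alpha'\beta=1$.
\item[$(D_{IV})$] For any rational maps $\phi,h$ from $\cp$ to $H$, and any automorphism $M$ of $H^2$ with first column $(m,n)$,
\begin{gather*}
R^{(1)}=(x,\,y\oplus[m]\phi(x)),\qquad R^{(2)}=(x,\,y\oplus\phi(x)),\\
R^{(3)}=(x,\,y\oplus[n]\phi(x)),\qquad R^{(4)}=R^{(5)}=M(x\oplus h(y),\,y).
\end{gather*}
\end{itemize}
\end{theorem}

\begin{proof}
Substitution shows that all four families satisfy (\ref{epe}). For the converse we distinguish two cases.

\smallskip
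{\em Case 1: two of the fields $K_q$ coincide.} By (\ref{diag}) their indices are adjacent, so we may assume $K_1=K_2$. For $c=3,4,5$, one of $1c$, $2c$ is a diagonal, so $F_c\ne F_1$. The variables that omit $1,c$ and $2,c$ are both annihilated by $F_1\oplus F_c$, so they generate the same field. We may thus take $x_{245}=x_{145}$, $x_{235}=x_{135}$ and $x_{234}=x_{134}$. Then $R^{(1)}=R^{(2)}=(u,v)$, while $R^{(3)},R^{(4)},R^{(5)}$ have the form $(x,c_x(y))$, $(x,d_x(y))$, $(x,e_x(y))$ for rational families of M\"obius maps. Equation (\ref{epe}) reduces to
\begin{equation}\label{pex}
d_{v(x,y)}=c_x\,e_y .
\end{equation}
Changing $x_{125}$ and $x_{123}$, we arrange that $c$ and $e$ each take the value $id$. The reflection $1\leftrightarrow2$, $3\leftrightarrow5$ exchanges $x$ with $y$ and $c$ with $e^{-1}$.

If $c$ and $e$ are constant, we get $(D_I)$. If just one is constant, we may assume that it is $c$. Then (\ref{pex}) shows that $v$ depends only on $y$, and we may take $v=y$. This is $(D_{II})$.

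If neither is constant, the closures of the images of $c,d,e$ are irreducible curves $C,D,E$. They satisfy $CE\subset D$ and $id\in C\cap E$. Hence $C=D=E$ is a closed submonoid of $PGL_2(\C)$, and so a subgroup. After a conjugation it consists of the translations of $H$, and (\ref{pex}) becomes
\[
\chi(v(x,y))=\tilde\phi(x)\oplus\tilde\psi(y).
\]
The function $\chi$ is unramified over $H$. Otherwise the differential of the right side would vanish along a component of a level curve with value in $H$. Such a component is neither horizontal nor vertical, so $d\tilde\phi\ne0$ at its general point, a contradiction. In a suitable coordinate we therefore have $\chi(v)=[N]v$, with $N=1$ if $H=\C$. Specializing $y$ and then $x$ gives $\tilde\phi=[N]\phi$ and $\tilde\psi=[N]\psi$, with $v=\phi(x)\oplus\psi(y)$.

Since $(u,v)$ is birational, Lemma \ref{fib} applies. Translations of $\phi,\psi$ are absorbed in $v$, $x_{124}$ and $x_{125}$. In each listed case $(u_0,v)$ is birational, so $u$ and $u_0$ generate the same extension of $\C(v)$. This is $(D_{III})$.

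\smallskip
{\em Case 2: the fields $K_q$ are distinct.} Then $F_a\oplus F_b$ is the kernel of the differential of the variable that omits $a,b$, for every pair $a,b$. By degeneracy, $F_a\oplus F_b=F_a\oplus F_c$ for some distinct $a,b,c$. This plane is also $F_b\oplus F_c$. So the three variables whose triangles contain the two remaining vertices generate the same field. These two vertices form a side, since a diagonal lies in two triangles of a triangulation. After a rotation and an equivalence, $x_{145}=x_{245}=x_{345}$.

Now $R^{(2)},R^{(1)},R^{(3)}$ have the form $(x,a_x(y))$, $(x,b_x(y))$, $(x,c_x(y))$. Changing $x_{135},x_{235},x_{125}$, we make $a,b,c$ equal to $id$ at one value of $x$. Equation (\ref{epe}) then says that $R^{(4)}=R^{(5)}=Q$, and that $(a_x,b_x,c_x)$ lies in the algebraic group
\[
\Gamma=\{(a,b,c)\in PGL_2(\C)^3:\ Q\circ(a\times id)=(b\times c)\circ Q\}.
\]
The family $a_x$ is not constant, because $K_4\ne K_5$. Both components of $Q$ depend on the second argument, because $K_1\ne K_2$ and $K_3\ne K_2$. So if $(a,b,c)\in\Gamma$ and $a$ fixes a given general point, then $b=c=id$ and hence $a=id$. It follows that $\dim\Gamma=1$.

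In suitable coordinates the identity component of $\Gamma$ acts by the translations by $(t,[m]t,[n]t)$, $t\in H$. In particular $a_x$ is the translation by some $\phi(x)$. Since $Q$ is birational, $t\mapsto([m]t,[n]t)$ is injective, so $(m,n)$ is the first column of an automorphism $M$ of $H^2$. Then $M^{-1}Q$ commutes with the translations of the first coordinate. It therefore equals $(x\oplus h(y),k(y))$ with $k$ M\"obius. Taking $k(x_{123})$ as a new variable gives $(D_{IV})$.
\end{proof}

\subsection{Constant pentagon maps}

We now specialize to five equal maps. Conjugation by a single M\"obius map is finer than our equivalence, so a short extra argument is needed.

\begin{cor}
Every dominant rational pentagon map on $\cp$ is M\"obius conjugate to the identity or to a map in (\ref{Slist}).
\end{cor}

\begin{proof}
The topological degree $d$ of $R$ satisfies $d^3=d^2$, so $R$ is birational.

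Suppose that $R$ is non-degenerate. In $(E_{III})$ and $(E_{IV})$, the relations (\ref{dict}) would give $f_0=-\kappa(R)$ and $f_2=f_3=\kappa(R)-1$. Then (\ref{gauss}) forces $f_0f_2=0$, which is excluded. The family $(E_{II}^s)$ is excluded too. Indeed, $\kappa(S_I)$ is a cross-ratio of four points $z_i$, so it is not a function of one variable $x_T$, whereas $\kappa(J_1),\dots,\kappa(J_4)$ are $u$, $x/(x-1)$, $1-1/v$, $1-y$.

So there are ten M\"obius maps $\phi_T$ that turn each of the five copies of $R$ into $S_I$. The first component of $S_I$ is indeterminate at $(0,0)$ and $(1,\infty)$, and the second at $(1,\infty)$ and $(\infty,1)$. Hence no non-trivial quadruple of M\"obius changes preserves $S_I$. The five copies therefore use the same quadruple $(\phi_x,\phi_y,\phi_u,\phi_v)$. Each of $x_{134},x_{135},x_{245}$ occurs once in the position $x$, and their other positions are $y,v,u$. So the four maps are equal, and $R$ is conjugate to $S_I$.

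Suppose that $R$ is degenerate. If $u$ depends only on $y$, the first component of (\ref{pe}) gives $u(y)=u(u(z))$, which is impossible. If $v$ depends only on $x$, the third component gives $v=x$ and the second gives $u(x,z)=u(x,y)$, contradicting dominance. If $u$ depends only on $x$, then $u=x$ and $v=c_x(y)$ with $c_{v(x,y)}=c_xc_y$. As in the analysis of (\ref{pex}), either $c=id$, or $v=\phi(x)\oplus y$ with $\phi$ non-constant after a conjugation. Associativity gives $\phi(t\oplus y)=t\oplus\phi(y)$, so $\phi$ is a translation and $R$ is conjugate to $S_{II}^\delta$. If $v$ depends only on $y$, the same argument for the pentagon map $\tau R^{-1}\tau$ gives $id$, $S_{III}$ or $S_{IV}$.
\end{proof}

We add some comments on the two theorems.
\begin{itemize}
\item The solutions $(E_I)$, $(E_{II}^s)$ and $(E_{III})$ consist of quadrirational maps. No solution in $(E_{IV})$ does, since quadrirationality of $R^{(1)},R^{(3)},R^{(5)}$ would force $f_2=f_3=f_4=1$. So quadrirationality is automatic for (\ref{pe}) on $\cp$, but is a real restriction for (\ref{epe}).
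\item The entwining solutions built from $S_I$ in \cite[Theorem 3.1]{EKT} are all equivalent to $(E_I)$, because $\kappa$ is a cross-ratio of four points for each of their maps. Those built from the other maps in (\ref{Slist}) are degenerate.
\item The family $(E_{III})$ is, in another parametrization, that of \cite[Section 3]{KoS}. We have not found $(E_{IV})$ in the literature.
\item The families of Theorem \ref{deg} overlap, and their parameters are not claimed to be unique.
\end{itemize}

\section{Entwining pentagon maps in arbitrary dimension}\label{sec3}

We prove the converse of Proposition \ref{conf}, using the following result.

\begin{theorem}[Weil \cite{We}]\label{weil}
Let $Z$ be an irreducible variety with an associative rational law such that $(g,h)\mapsto(g,gh)$ and $(g,h)\mapsto(gh,h)$ are birational. Then $Z$ with this law is birationally isomorphic to a connected algebraic group, which is unique up to isomorphism. Every rational action of a connected algebraic group is birationally isomorphic to a regular action.
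\end{theorem}

\begin{theorem}\label{high}
Every strongly non-degenerate solution of (\ref{epe}), on varieties of any dimension, is equivalent to a configuration solution. Two configuration solutions are equivalent if and only if their data $(G;Y_1,\dots,Y_5)$ are isomorphic.
\end{theorem}

\begin{proof}
Write $\theta=x_{245}$ and let $\{i,j,k\}=\{2,4,5\}$. The variables $\xi_i,\xi_j$ generate $K_k$. As $K_2$ and $\xi_2$ generate $K$, the triple $(\xi_2,\xi_4,\xi_5)$ gives birational coordinates on $W$. The field $K_k$ contains $x_{3ij}$ and $x_{1ij}$, which together with $\theta$ generate $K_1$ and $K_3$ respectively. By (\ref{diag}), $(\xi_i,\xi_j,\theta)$ are also birational coordinates. Hence $\xi_k=\rho_k(\xi_i,\xi_j,\theta)$ with $\rho_k$ rational.

Near a general point $o=(o_2,o_4,o_5)$, integrate $\g$ to a local Lie group. It acts on each $X_{13i}$ and preserves $\theta$. By Lemma \ref{lie}(3), each map $g\mapsto(go_i,go_j)$ is a chart near the identity. Invariance of $\theta$ gives
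\[
g\xi_k=\rho_k\big(go_i,go_j,\theta(o_i,o_j,\xi_k)\big),\qquad
g^{-1}\xi_k=\rho_k\big(o_i,o_j,\theta(go_i,go_j,\xi_k)\big).
\]
Setting $\xi_k=o_k$ shows that the three charts differ by birational maps. So, in any one chart, the actions of $g$ and $g^{-1}$ on all three factors are rational in all arguments. The product and the inverse are therefore rational in the chart. The group and action axioms hold near the identity, hence as identities of rational maps.

Theorem \ref{weil} now gives a connected algebraic group $G$ with Lie algebra $\g$, and regular models of its actions on the $X_{13i}$. The action on $X_{13i}\times X_{13j}$ is left multiplication written in a chart, so it has a dense free orbit. Let $Y_i$ be the dense orbit in the model of $X_{13i}$. Then $Y_2,Y_4,Y_5$ are pairwise transversal.

Let $H_1$ be the identity component of the subgroup of $G$ that fixes every element of $K_3$. Its Lie algebra consists of the elements of $\g$ tangent to $F_3$, so it is $\h_1$. Hence $K^{H_1}=K_3$. Define $H_3$ in the same way, with $K^{H_3}=K_1$. Put $Y_1=G/H_1$ and $Y_3=G/H_3$. Since $K_1K_3=K$, the group $H_1\cap H_3$ is trivial. By dimension, $Y_1$ and $Y_3$ are transversal.

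Suppose that $h\in H_1$ fixes a given general point $\xi_i\in Y_i$. The variable $\xi_j$ is a rational function of $\xi_i$ and of the $H_1$-invariant $x_{1ij}$. So $h$ fixes a general $\xi_j$ as well, and $h=1$. By dimension, $Y_1$ is transversal to $Y_i$. The same holds for $Y_3$.

Restrict $G$-invariant rational functions on $Y_1\times\dots\times Y_5$ to the slice on which the first and third points are the cosets $H_1,H_3$. This identifies their field with $K$. The functions independent of the $q$-th point correspond to $K_q$. For $q=2,4,5$ this is clear, and for $q=1,3$ it follows from $K^{H_3}=K_1$ and $K^{H_1}=K_3$. By Lemma \ref{lie}(1), $k_T=K_a\cap K_b$ when $T$ omits $a,b$. So the ten fields $k_T$ are those of the configuration solution, and the two solutions are equivalent.

The construction is invariant under equivalence. Apply it to a configuration solution. By Remark \ref{canon}, it returns the group law of $G$, the actions on $Y_2,Y_4,Y_5$, and the identity components of the stabilizers of points of $Y_1,Y_3$. These stabilizers are connected, because each has a dense free orbit on the irreducible variety $Y_2$. So the data are recovered up to isomorphism. Isomorphic data clearly give equivalent solutions.
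\end{proof}

\begin{remark}
Strong non-degeneracy cannot be weakened to non-degeneracy in Theorem \ref{high}, as $(E_{IV})$ shows. In dimension greater than one we do not classify the solutions that fail to be strongly non-degenerate.
\end{remark}

\begin{example}
Let $G$ be the group of maps $z\mapsto za+b$ of the space of square matrices, and let every $Y_i$ be this space. With $x_{ijk}=(z_k-z_j)(z_k-z_i)^{-1}$, all five maps equal the non-abelian map $\big(x(x+y-yx)^{-1},\,x+y-yx\big)$ of \cite{EKT}.

Now let $G=\C^r\oplus\C^r$. Five pairwise complementary subspaces can be taken to be the two summands, the diagonal, and the graphs of two matrices $A,B$ such that $A$, $B$, $A-1$, $B-1$ and $A-B$ are invertible. This gives block linear solutions as in \cite[Section 4]{KoS}. By Theorem \ref{high}, two of them are birationally equivalent exactly when the pairs $(A,B)$ are simultaneously conjugate. The classification in all dimensions therefore contains a wild problem, and a list like that of Theorem \ref{main} is not to be expected.
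\end{example}

\end{document}
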